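\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Homg}{\underline{\operatorname{Hom}}}
\newcommand{\Endg}{\underline{\operatorname{End}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HHH}{\operatorname{HHH}}
\newcommand{\FT}{\operatorname{FT}}

\begin{document}

\title{A short computation of the homology of the one-column projector}
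\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abel and Hogancamp computed the Hochschild cohomology of the categorified one-column Young symmetrizer and of its twists by permutations, confirming a conjecture of Gorsky and Rasmussen. We give a short, self-contained proof of their theorem. Both the construction of the projector and the computation of its homology are carried out by selecting a regular sequence among the entries of a Koszul matrix factorization. We also recover the interpretation of this homology as a stable limit for torus links.
\end{abstract}

\maketitle

\section{Introduction}

When full twists are added to a torus link, its Khovanov--Rozansky homology stabilizes at both ends of the homological grading. One limit is governed by the categorified Young symmetrizer of a single row \cite{Hog}. Abel and Hogancamp \cite{AH} showed that the other is governed by the symmetrizer of a single column, and they computed it. Their answer had been predicted by Gorsky and Rasmussen from the geometry of the flag Hilbert scheme; see \cite{GNR}. The purpose of this paper is to derive that answer from one elementary lemma.

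Let $R=\Q[x_1,\ldots,x_n]$, let $W=S_n$, and put $B=R\otimes_{R^W}R$. We write degrees multiplicatively, with $q,t,a$ recording the internal, homological and Hochschild gradings, and $\deg x_i=q^2$. A monomial in front of a module denotes a grading shift. Bimodules are viewed as modules over $R^e=\Q[\xx,\yy]$, where $y_i$ is the right action of $x_i$.

\begin{definition}[\cite{AH}]
The \emph{one-column projector} $P$ is a resolution of $R$ by finitely generated free graded $B$-modules. Its dual is $P^\vee=\Homg_R(P,R)$. For $w\in W$, the \emph{twisted projector} $w(P^\vee)$ is $P^\vee$ with the right action of each $f\in R$ replaced by that of $w^{-1}(f)$.
\end{definition}

For a complex $C$ of bimodules, $\HHH(C)$ is the homology of the complex obtained by applying $\HH=\Ext_{R^e}(R,-)$ to each term. Its part of Hochschild degree zero is $\HHH^0(C)=H(\Homg(R,C))$. Here $\Homg$ and $\Endg$ denote the complexes spanned by homogeneous bimodule maps.

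\begin{definition}[Gorsky--Rasmussen]
Let $X$ be the $n\times n$ matrix with $X_{ii}=x_i$, $X_{i,i+1}=1$ and all other entries zero. Let $V$ be the strictly upper triangular matrix whose entries $v_{ij}$, $i<j$, are even variables of degree $t^2q^{2i-2j-2}$. The ring $E$ is the quotient of $R[v_{ij}]$ by the entries of $[X,V]$.
\end{definition}

A second presentation of $E$ is given in \cite{AH} in terms of the polynomials
\[
a_{ij}(\xx,\yy)=\sum_{1\leq\gamma_1<\cdots<\gamma_{i-1}<j}\ \prod_{k=1}^{i-1}(y_{\gamma_k}-x_{\gamma_k+i-k}).
\]
Let $u_k$ be an even variable of degree $t^2q^{-2k}$, and let $I\subset R[u_2,\ldots,u_n]$ be generated by the sums $\sum_{i=2}^j u_i\,a_{ij}(\xx,\xx)$ for $2\leq j\leq n$. The theorem we prove is the following.

\begin{theorem}[Abel--Hogancamp]\label{thm-main}
\leavevmode
\begin{enumerate}
\item Let $w\in W$ have $r$ cycles, and let $J_w$ be the ideal generated by the $x_{w(i)}-x_i$. There are isomorphisms of graded $R$-modules
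\begin{align*}
\HHH^0(w(P^\vee))&\cong (q^{-2}t)^{n-r}\,E/J_w,\\
\HHH(w(P^\vee))&\cong \HHH^0(w(P^\vee))\otimes\Lambda[\xi_1,\ldots,\xi_n],
\end{align*}
where $\deg\xi_k=aq^{-2k}$.
\item There are isomorphisms of bigraded rings
\[
\HHH^0(P^\vee)\cong H(\Endg(P^\vee))\cong H(\Endg(P))\cong E\cong R[u_2,\ldots,u_n]/I.
\]
\end{enumerate}
\end{theorem}

\subsection{The idea of the proof}
Let $p(z)$ be the generic polynomial of degree $n-1$ in one variable. The matrices commuting with $X$ are the polynomials in $X$, so $E$ is defined by the equations $p(x_1)=\cdots=p(x_n)=0$. On the other side, $P^\vee$ is a Koszul matrix factorization whose $i$-th row is
\[
\Big(\,y_i-x_i\ \Big|\ \frac{1}{y_i-x_i}\int_{x_i}^{y_i}p(z)\,dz\Big).
\]
Twisting by $w$ and applying $\HH^0$ sets $y_i=x_{w(i)}$. In each cycle of $w$ we select the left entry of every row but one. This identifies the variables of the cycle, and the right entry of the remaining row becomes $p(x_i)$. The selected entries and these values of $p$ form a regular sequence, and the homology is the quotient by it, namely $E/J_w$.

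\subsection{Relation to earlier work}
The proof in \cite{AH} builds a model of $P^\vee$ from the $a_{ij}$. Generating function identities show that it is a complex. Its exactness is proved by induction on $n$, using a filtration and explicit dual bases for a Frobenius extension. The homology is then found by conjugating $w$ to a standard form and performing row operations, and it is matched with $E$ through a weighted sum over words. None of these steps is needed here. The $a_{ij}$ appear only in \S\ref{subsec-newton}, where we translate our answer into the notation of \cite{AH}.

The ingredients we use are known. Up to duality and rescaling, our model of $P^\vee$ is the power sum resolution of $R$ over $B$ used by Gorsky, Hogancamp and Mellit \cite{GHM}, an instance of Tate's construction \cite{Tate}. Its rows are the factorizations attached to an arc by Khovanov and Rozansky \cite{KR}, taken with a generic potential. Conners has given a recursive construction of the projector \cite{Con1}, and a model based on elementary symmetric polynomials, which he identifies with $P^\vee$ through a computation with colored full twists \cite{Con2}.

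Lemma \ref{lem-select} is a form of ``exclusion of a variable'' \cite{KR,Ras,Wu}. The auxiliary complex in Proposition \ref{prop-model} comes from the standard passage between complete intersections and matrix factorizations \cite{Eis,BW}. For $w=1$, the Koszul complex we arrive at is the known complex for the Hochschild cohomology of a complete intersection \cite{BR}. The coefficients of $p$ are the interpolation coordinates used in \cite{HRW}.

Our contribution is the argument which combines these ingredients: in this model the answer can be read off for every $w$ at once, and the lemma that reads it off also proves that the model is exact.

\subsection{Outline of the paper}
In \S\ref{sec-projector} we prove the lemma and construct $P^\vee$. In \S\ref{sec-computations} we prove Theorem \ref{thm-main}. These two sections use only classical commutative algebra. For completeness, \S\ref{sec-twist} recovers the description of $w(P^\vee)$ as an infinite braid; Theorem \ref{thm-main} does not depend on it.

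\section{A model for the projector}\label{sec-projector}

In this section we characterize $P^\vee$ up to homotopy equivalence and then write down a complex with the required property. All modules are graded. A $B$-module is regarded as an $R$-module through the right action unless we say otherwise.

\subsection{Free coresolutions}
It is classical that $R$ is a finite free $R^W$-module, and that $\Homg_{R^W}(R,R^W)\cong R$ as $R$-modules, up to a shift \cite{Dem}. By base change, $B$ is finite free over $R$ and $\Homg_R(B,R)\cong B$ up to a shift. So for every free $R$-module $F$ there is an isomorphism
\begin{equation}\label{eq-adj}
\Homg(N,B\otimes_RF)\cong\Homg_R(N,F),
\end{equation}
again up to a shift, which is natural in the $B$-module $N$. In other words, free $B$-modules are injective relative to $R$.

\begin{definition}
Let $N$ be a $B$-module which is free over $R$. A \emph{free coresolution} of $N$ is a quasi-isomorphism $\iota:N\to C$, where $C$ is a complex of free $B$-modules in non-negative homological degrees.
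\end{definition}

The usual comparison theorem holds.

\begin{lemma}\label{lem-compare}
If $\iota:N\to C$ and $\iota':N\to C'$ are free coresolutions, then $\iota^*:\Homg(C,C')\to\Homg(N,C')$ is a quasi-isomorphism. In particular $C\simeq C'$.
\end{lemma}

\begin{proof}
Put $Z=\Cone(\iota)$. This is an acyclic complex of free $R$-modules, so its modules of cycles are syzygies of arbitrarily high order. They are projective by Hilbert's syzygy theorem, and $Z$ is contractible over $R$. By \eqref{eq-adj}, each complex $\Homg(Z,C'^j)$ is acyclic.

Let $g$ be a chain map from a shift of $Z$ to $C'$. We construct a null-homotopy $h$ one degree at a time, starting with $h=0$ where $C'$ vanishes. If $g=dh+hd$ in degree $j-1$, then in degree $j$ the map $g-dh$ kills boundaries, so it has the form $hd$. Thus $\Homg(Z,C')$ is acyclic, which is the first claim. It follows that $\iota'$ extends to a map $C\to C'$, uniquely up to homotopy. Exchanging $C$ and $C'$ gives a homotopy inverse.
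\end{proof}

The resolution $P\to R$ splits over $R$, and the dual of $B$ is a shift of $B$. Hence $R\to P^\vee$ is a free coresolution, and \emph{any} free coresolution of $R$ may serve as $P^\vee$.

\subsection{Koszul matrix factorizations}
Let $A$ be a commutative bigraded ring concentrated in even homological degrees. Given homogeneous $g_i,h_i\in A$ for $1\leq i\leq m$, define
\[
K_A(g_i\,|\,h_i)=A\otimes\Lambda[\theta_1,\ldots,\theta_m],\qquad
d=\sum_i\Big(g_i\theta_i+h_i\frac{\partial}{\partial\theta_i}\Big).
\]
The odd variables $\theta_i$ will always be given degrees for which $d$ has degree $t$. We call $(g_i\,|\,h_i)$ the $i$-th \emph{row}. Since $d^2=\sum_ig_ih_i$, we obtain a complex when this sum is zero.

\begin{lemma}\label{lem-select}
Let $K=K_A(g_i\,|\,h_i)$ with $\sum_i g_ih_i=0$. Select one entry from each of $s$ rows, and suppose that the selected entries form a regular sequence $\lambda_1,\ldots,\lambda_s$. Let $K'$ be the complex over $A/(\lambda_1,\ldots,\lambda_s)$ formed by the other rows. Let $\Theta$ be the product of the $\theta_i$ over the rows whose left entry was selected. Then there is an $A$-linear quasi-isomorphism $K\to\Theta K'$.

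In particular, if $s=m$ then $H(K)\cong\Theta\cdot A/(\lambda_1,\ldots,\lambda_m)$.
\end{lemma}

\begin{proof}
By induction we may assume that a single entry $\lambda$ is selected, from the first row. Write $K=K_0\oplus\theta_1K_0$, where $K_0$ is spanned by the monomials without $\theta_1$. Put $(D,D')=(K_0,\theta_1K_0)$ if the left entry is selected, and $(D,D')=(\theta_1K_0,K_0)$ otherwise. The component $D\to D'$ of $d$ is multiplication by $\lambda$, which is injective. Therefore $D\oplus dD=D\oplus\lambda D'$ is an acyclic subcomplex. The quotient by it is $D'/\lambda D'=\Theta K'$.
\end{proof}

\subsection{Construction of the projector}
The first $n$ power sums generate $R^W$, so
\[
B=R^e/(f_1,\ldots,f_n),\qquad f_k=\frac1k\sum_{i=1}^n(y_i^k-x_i^k).
\]
The $f_k$ are homogeneous and $B$ has Krull dimension $n$, so they form a regular sequence.

Let $\cc=(c_1,\ldots,c_n)$ be even variables with $\deg c_k=t^2q^{-2k}$, and set
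\[
p(z)=\sum_{k=1}^nc_kz^{k-1},\qquad
\nabla(x,y)=\sum_{k=1}^n\frac{c_k}{k}\cdot\frac{y^k-x^k}{y-x}.
\]
We need only two evident identities:
\begin{equation}\label{eq-two}
\nabla(z,z)=p(z),\qquad \sum_{i=1}^n(y_i-x_i)\nabla(x_i,y_i)=\sum_{k=1}^nc_kf_k.
\end{equation}

\begin{definition}
Put $\ell=n(n-1)/2$ and
\[
M=q^{-2\ell}K_{B[\cc]}\big(y_i-x_i\ \big|\ \nabla(x_i,y_i)\big),\qquad\deg\theta_i=tq^{-2}.
\]
\end{definition}

By \eqref{eq-two}, $M$ is a complex. Its terms are finitely generated free $B$-modules in non-negative homological degrees, and $M^0=q^{-2\ell}B$.

\begin{proposition}\label{prop-model}
The homology of $M$ is the bimodule $R$, in degree zero. Hence there is a free coresolution $\iota:R\to M$, and $M\simeq P^\vee$.
\end{proposition}

\begin{proof}
Let $\widetilde M$ be the factorization over $R^e[\cc]$ with the $2n$ rows
\[
\big(y_i-x_i\ \big|\ \nabla(x_i,y_i)\big),\qquad(-c_k\ |\ f_k).
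\]
The odd variables $\eta_k$ of the new rows have degree $t^{-1}q^{2k}$. By \eqref{eq-two}, $\widetilde M$ is a complex, and we apply Lemma \ref{lem-select} to it in two ways. Selecting $f_1,\ldots,f_n$ gives $H(\widetilde M)\cong q^{2\ell}H(M)$. Selecting all $2n$ left entries gives
\[
H(\widetilde M)\cong\theta_1\cdots\theta_n\,\eta_1\cdots\eta_n\cdot R=q^{2\ell}R.\qedhere
\]
\end{proof}

\section{Computation of the homology}\label{sec-computations}

In this section we compute $\HH$ of a complex of free $B$-modules, describe $E$ in terms of $p$, and prove Theorem \ref{thm-main}.

\subsection{Hochschild cohomology}

\begin{proposition}\label{prop-HH}
As $R^e$-modules, $\HH(B)\cong q^{2\ell}R\otimes\Lambda[\xi_1,\ldots,\xi_n]$. Consequently, if $C$ is a complex of free $B$-modules, then $\HH^0(C)$ is obtained by replacing each $q^{-2\ell}B$ by $R$ and setting $\yy=\xx$ in the differential, and $\HH(C)\cong\HH^0(C)\otimes\Lambda[\xi_1,\ldots,\xi_n]$.
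\end{proposition}

\begin{proof}
We repeat the previous proof with $\cc=0$ and with $a$ in place of $t$. Consider the complex over $R^e$ with rows $(y_i-x_i\,|\,0)$ and $(0\,|\,f_k)$. Selecting the $f_k$ leaves $K_B(y_i-x_i\,|\,0)$, the Koszul complex which computes $\HH(B)$. Selecting the $y_i-x_i$ leaves $\theta_1\cdots\theta_nR\otimes\Lambda[\eta_1,\ldots,\eta_n]$ with zero differential. For $S\subset\{1,\ldots,n\}$, the basis element $\theta_1\cdots\theta_n\prod_{k\notin S}\eta_k$ has degree $q^{2\ell}\prod_{k\in S}aq^{-2k}$, and we rename it $\prod_{k\in S}\xi_k$.

This proves the first claim. The others follow because the differential of $C$ is given by matrices with entries in $R^e$.
\end{proof}

\subsection{The ring of Gorsky and Rasmussen}

\begin{proposition}\label{prop-E}
The substitution $V\mapsto p(X)$ defines an isomorphism of bigraded $R$-algebras
\[
E\cong R[\cc]/(p(x_1),\ldots,p(x_n)).
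\]
\end{proposition}

\begin{proof}
Let $A$ be any commutative $R$-algebra, and let $e_1,\ldots,e_n$ be the standard row vectors in $A^n$. Since $e_iX=x_ie_i+e_{i+1}$ for $i<n$, the vectors $e_1,e_1X,\ldots,e_1X^{n-1}$ form a basis. A matrix $V$ which commutes with $X$ is therefore determined by $e_1V$, and so $V=p(X)$ for a unique $\cc\in A^n$.

Conversely, $p(X)$ commutes with $X$ and is upper triangular with diagonal entries $p(x_i)$. It is strictly upper triangular exactly when these vanish. Thus the two algebras represent the same functor of $A$. Finally, the $(i,j)$ entry of $X^{k-1}$ has degree $q^{2(k-1+i-j)}$, so that of $p(X)$ has the degree of $v_{ij}$.
\end{proof}

\begin{lemma}\label{lem-regular}
For $r\leq n$, the sequence $p(z_1),\ldots,p(z_r)$ is regular in $\Q[z_1,\ldots,z_r,\cc]$.
\end{lemma}

\begin{proof}
A polynomial ring is Cohen--Macaulay, so it suffices to show that for each $s\leq r$ the equations $p(z_1)=\cdots=p(z_s)=0$ cut out a subset of codimension $s$ in $\C^{r+n}$. Requiring $z_1,\ldots,z_s$ to take exactly $k$ distinct values is a condition of codimension $s-k$. At such a point the equations impose $k$ independent linear conditions on $\cc$, because $k\leq n$. So every stratum has codimension $s$.
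\end{proof}

\subsection{Twisted projectors}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
The automorphism $y_i\mapsto y_{w(i)}$ of $B$ identifies the twisted bimodule $w(B)$ with $B$. So $w(M)$ is the complex of free $B$-modules obtained from $M$ by making this substitution in the differential. Proposition \ref{prop-HH} now gives the second isomorphism in the statement, together with
\begin{equation}\label{eq-closed}
\HH^0(w(M))\cong K_{R[\cc]}\big(x_{w(i)}-x_i\ \big|\ \nabla(x_i,x_{w(i)})\big).
\end{equation}

Mark one index in each cycle of $w$. Select the left entry of each of the $n-r$ unmarked rows, and then the right entry of each of the $r$ marked rows. A cycle with one edge removed is a tree, so the selected left entries are independent linear forms which generate $J_w$. The quotient by them is $\Q[z_1,\ldots,z_r,\cc]$, with one variable $z_j$ for each cycle. In this quotient the selected right entries become $\nabla(z_j,z_j)=p(z_j)$, which form a regular sequence by Lemma \ref{lem-regular}. Lemma \ref{lem-select} therefore gives
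\begin{equation}\label{eq-answer}
\HHH^0(w(M))\cong(tq^{-2})^{n-r}\,\Q[z_1,\ldots,z_r,\cc]/(p(z_1),\ldots,p(z_r)).
\end{equation}
By Proposition \ref{prop-E}, the ring on the right is $E/J_w$.
\end{proof}

Since $\deg p(z_j)=t^2q^{-2}$, we can read off the Poincar\'e series from \eqref{eq-answer}.

\begin{corollary}\label{cor-series}
As a triply graded vector space, $\HHH(w(P^\vee))$ depends only on $n$ and the number $r$ of cycles of $w$. Its Poincar\'e series is
\[
(q^{-2}t)^{n-r}\Big(\frac{1-t^2q^{-2}}{1-q^2}\Big)^{r}\ \prod_{k=1}^n\frac{1+aq^{-2k}}{1-t^2q^{-2k}}.
\]
For $r=1$ it is a shift of $\Q[z,c_2,\ldots,c_n]\otimes\Lambda[\xi_1,\ldots,\xi_n]$.\qed
\end{corollary}

\subsection{The endomorphism ring}\label{subsec-newton}
To reach the presentation of $E$ used in \cite{AH}, we need the values of the $a_{ij}$ on the diagonal.

\begin{lemma}\label{lem-aij}
For all $i,j\geq1$ we have $a_{ij}(\xx,\xx)=\prod_{m<i}(x_m-x_j)$.
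\end{lemma}

\begin{proof}
Both sides are $1$ if $i=1$, and both are $0$ if $j=1<i$. Otherwise, separate the terms with $\gamma_1=1$ from the rest. This gives $a_{ij}=(y_1-x_i)\,a^+_{i-1,j-1}+a^+_{i,j-1}$, where $+$ raises the index of every variable by one. By induction on $j$, the value at $\yy=\xx$ is
\[
\big((x_1-x_i)+(x_i-x_j)\big)\prod_{1<m<i}(x_m-x_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
The differential of $M$ is $R[\cc]$-linear, so multiplication defines a ring homomorphism $\rho$ in the sequence
\[
R[\cc]\xrightarrow{\ \rho\ }H(\Endg(M))\xrightarrow{\ \iota^*\ }H(\Homg(R,M))=\HHH^0(M).
\]
The map $\iota^*$ is bijective by Lemma \ref{lem-compare}. It is through this bijection that $\HHH^0(M)$ is a ring (see Remark \ref{rmk-product}).

For $w=1$, the complex \eqref{eq-closed} is the ordinary Koszul complex of the regular sequence $p(x_1),\ldots,p(x_n)$. Its element $1$ may be taken to be $\iota$, since $\iota(1)$ generates
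\[
H^0(M)=\{m\in M^0:(y_i-x_i)m=0\text{ for all }i\}=\HH^0(M^0).
\]
Hence $\iota^*\rho$ is surjective with kernel $(p(x_1),\ldots,p(x_n))$. By Proposition \ref{prop-E}, $\rho$ induces a ring isomorphism $E\cong H(\Endg(M))$. Duality identifies $H(\Endg(P))$ with the opposite ring, which is again $E$.

Finally, expand $p$ in the Newton basis:
\[
p(z)=\sum_{i=1}^nu_i\prod_{m<i}(x_m-z).
\]
The change of variables from the $c_k$ to the $u_k$ is $R$-linear, homogeneous, and triangular with diagonal entries $\pm1$. By Lemma \ref{lem-aij} we have $p(x_j)=\sum_{i\leq j}u_i\,a_{ij}(\xx,\xx)$. The relation $p(x_1)=0$ eliminates $u_1$, and the other relations generate $I$.
\end{proof}

\begin{remark}\label{rmk-product}
One may also multiply classes in $\HHH^0(P^\vee)$ using the algebra structure $\mu$ of the idempotent $P^\vee$, which is homotopy inverse to both $\iota\otimes1$ and $1\otimes\iota$. The two products agree. For an endomorphism $\phi$ of even degree we have $\mu(\phi\otimes1)\simeq\phi\mu$, as both sides become $\phi$ after composition with $1\otimes\iota$. Hence $\mu(\phi\iota\otimes\psi\iota)\simeq\phi\psi\iota$.
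\end{remark}

\section{Infinite braids}\label{sec-twist}

In this section we connect the computation above with torus links. The mechanism of stabilization, and the input from \cite{EW}, are the same as in \cite{AH}; Lemma \ref{lem-compare} takes the place of the theory of categorical idempotents.

For a simple transposition $s$, let $F_s=q^{-2}(R\otimes_{R^s}R\to R)$ be the multiplication map, placed in homological degrees $0$ and $1$. It is split over $R$ on each side, and its homology is the twisted bimodule $s(R)$ in degree zero. If $\beta$ is the positive braid given by a word $s_1,\ldots,s_e$, its Rouquier complex is $F(\beta)=F_{s_1}\otimes_R\cdots\otimes_RF_{s_e}$. Up to homotopy equivalence this depends only on $\beta$ \cite{Rou}, and up to a shift $\HHH(F(\beta))$ is the Khovanov--Rozansky homology of the closure of $\beta$ \cite{Kh}. By the K\"unneth formula, $F(\beta)$ has homology $w(R)$ in degree zero, where $w=s_e\cdots s_1$. In particular, the complex $\FT$ of the full twist receives a quasi-isomorphism $\phi:R\to\FT$.

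\begin{theorem}[Abel--Hogancamp]\label{thm-limit}
Let $\beta$ and $w$ be as above. The complexes $C_k=\FT^{\otimes k}\otimes_RF(\beta)$, with the maps $\phi_k=\phi\otimes1:C_k\to C_{k+1}$, have homotopy colimit $w(P^\vee)$. Moreover $\HHH(C_k)\cong\HHH(w(P^\vee))$ in homological degrees at most $2k-2$.
\end{theorem}

\begin{proof}
We use the following case of \cite[Theorem 6.9]{EW}: the Rouquier complex of the half twist is homotopy equivalent to a complex $Y$ of Soergel bimodules in non-negative degrees, with $Y^0$ a shift of $B$. (The result is stated there over $\mathbb{R}$. It holds over $\Q$, since extension of scalars preserves minimal complexes and indecomposable Soergel bimodules.) Replace $\FT$ by $Y\otimes_RY$.

A Soergel bimodule $N$ is a $B$-module which is free over $R$ on each side. So $N\otimes_RB=N\otimes_{R^W}R$ is a free $B$-module, and so is $B\otimes_RN$. For $j<2k$, every summand of $C_k^j$ has a tensor factor $Y^0$. Therefore $C_k^j$ is free over $B$.

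Over $R$, the map $\phi$ is a split injection and a homotopy equivalence, and hence so is $\phi_k$. By \eqref{eq-adj}, an $R$-split injection out of a free $B$-module is $B$-split. For $j<2k$ it follows that $C_k^j$ is a summand of $C_{k+1}^j$, with a complement which is finitely generated and projective, hence free. Thus $C_\infty=\bigcup_kC_k$ is a free coresolution of $w(R)$. So is $w(P^\vee)$, and Lemma \ref{lem-compare} gives $C_\infty\simeq w(P^\vee)$.

The homotopy colimit is the cone of the first map in the exact sequence
\[
0\to\bigoplus_kC_k\xrightarrow{\ 1-(\phi_k)\ }\bigoplus_kC_k\to C_\infty\to0.
\]
This sequence splits termwise because $C_\infty$ is free, so the cone is homotopy equivalent to $C_\infty$.

Lastly, $\Cone(\phi_k)$ is contractible over $R$ and is free over $B$ in degrees at most $2k-2$. By \eqref{eq-adj} we may cancel these terms one at a time, starting from the lowest, which leaves a complex in degrees at least $2k-1$. So $\HHH(\phi_k)$ is bijective in degrees at most $2k-2$. Since $\HHH$ commutes with direct limits, the last claim follows.
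\end{proof}

\begin{corollary}
For $m\geq0$, the suitably shifted Khovanov--Rozansky homologies of the $(n,nk+m)$ torus links stabilize as $k\to\infty$. The limit is given by Corollary \ref{cor-series} with $r=\gcd(n,m)$.
\end{corollary}

\begin{proof}
Take $\beta=(\sigma_1\cdots\sigma_{n-1})^m$, where the $\sigma_i$ are the standard braid generators. Then $w$ is the $m$-th power of an $n$-cycle, so it has $\gcd(n,m)$ cycles.
\end{proof}

\begin{thebibliography}{GHM}

\bibitem[AH]{AH} M.~Abel and M.~Hogancamp, \emph{Categorified Young symmetrizers and stable homology of torus links II}, Selecta Math. \textbf{23} (2017); arXiv:1510.05330.

\bibitem[BR]{BR} R.-O.~Buchweitz and C.~Roberts, \emph{The multiplicative structure on Hochschild cohomology of a complete intersection}, arXiv:1401.2170.

\bibitem[BW]{BW} J.~Burke and M.~E.~Walker, \emph{Matrix factorizations in higher codimension}, arXiv:1205.2552.

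\bibitem[Con1]{Con1} L.~Conners, \emph{Row-column mirror symmetry for colored torus knot homology}, arXiv:2303.16271.

\bibitem[Con2]{Con2} L.~Conners, \emph{Fray functors and equivalence of colored HOMFLYPT homologies}, arXiv:2405.00875.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem[GHM]{GHM} E.~Gorsky, M.~Hogancamp and A.~Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, arXiv:2103.01212.

\bibitem[GNR]{GNR} E.~Gorsky, A.~Negu\c{t} and J.~Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology}, arXiv:1608.07308.

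\bibitem[Hog]{Hog} M.~Hogancamp, \emph{Categorified Young symmetrizers and stable homology of torus links}, arXiv:1505.08148.

\bibitem[HRW]{HRW} M.~Hogancamp, D.~E.~V.~Rose and P.~Wedrich, \emph{Link splitting deformation of colored Khovanov--Rozansky homology}, arXiv:2107.09590.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007), 869--885.

\bibitem[KR]{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

\bibitem[Ras]{Ras} J.~Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, arXiv:math/0607544.

\bibitem[Rou]{Rou} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem[Tate]{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

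\bibitem[Wu]{Wu} H.~Wu, \emph{Matrix factorizations and colored MOY graphs}, arXiv:0803.2071.

\end{thebibliography}

\end{document}
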